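# Single Spin Asymmetry in Heavy Quark Photoproduction (and Decay) at Large $p_T$: Complete NLO Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\cos2\varphi$ asymmetry in heavy quark production by linearly polarized photons is known at leading order and in the soft-gluon approximation. Both predictions vanish as $m^2/p_T^2$. We calculate the complete ${\cal O}(\alpha_{em}\alpha_s^2)$ spin-dependent cross section at leading power in $m/p_T$, in closed form and for all partonic channels. It yields an asymmetry of order $\alpha_s$ with no mass suppression, which passes undiluted to the decay lepton.

## I. Introduction

Heavy flavor cross sections are hard to predict accurately, so ratios in which the uncertainties cancel are valuable tests of perturbative QCD (pQCD). One such ratio is the single spin asymmetry (SSA) in the reaction

$$\gamma^{\uparrow}+N\to Q+X\to \ell+X .\tag{1}$$

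For either the quark or the lepton, it is defined by

$$\frac{d^2\sigma}{dp_T\,d\varphi}=\frac1{2\pi}\left[\frac{d\sigma}{dp_T}+{\cal P}_\gamma\cos2\varphi\,\frac{d\Delta\sigma}{dp_T}\right],\qquad A(p_T)=\frac{d\Delta\sigma}{d\sigma}.\tag{2}$$

Here ${\cal P}_\gamma$ is the degree of linear polarization, and $\varphi$ is the azimuth of the observed particle measured from the polarization direction. The following is known:

- At leading order (LO), the asymmetry is about 0.2 for $p_T$ near the quark mass $m$ [1,2].
- Soft-gluon corrections change it by a few percent at fixed target energies [3].
- In the SLAC kinematics, the decay lepton inherits about 90% of the asymmetry. The lepton asymmetry receives (1–2)% soft-gluon corrections and is only mildly sensitive to fragmentation and to the decay model [4].

Later studies of leptoproduction also rely on the soft-gluon approximation [5]. One-loop results exist for $\gamma\gamma\to Q\bar Q$ with linearly polarized beams [6]. We know of no complete next-to-leading order (NLO) calculation of $\Delta\sigma$ for reaction (1) in any kinematic region.

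The soft-gluon terms are proportional to the Born $\Delta\sigma$, which vanishes for massless quarks. They therefore miss any contribution that survives at $p_T\gg m$. In this paper we calculate that contribution. We find:

- At leading power, the complete ${\cal O}(\alpha_{em}\alpha_s^2)$ cross section is given by Eqs. (20)–(22). It is finite, scheme independent, and contains only rational functions and single logarithms. All channels are included, so it also applies to light hadrons.
- The SSA does not fall as $m^2/p_T^2$. At the edge of phase space and at $90^\circ$, it tends to $3\alpha_s/2\pi$ in photon-gluon fusion. The stability of the LO prediction found in [3,4] thus does not extend to large $p_T$.
- The $p_T^4$-weighted SSA in photon-gluon fusion equals $(43/54)\,\alpha_s/\pi$ for both the quark and the lepton. The gluon density, the fragmentation function and the decay spectrum all cancel.

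These results hold for $p_T\gg m$. They do not test the estimates of [4] at $p_T\sim m$.

## II. pQCD Predictions for SSA at Large $p_T$

### A. LO Results and Factorization

Consider $\gamma(k)+i(p)\to j(p')+X$ with $s=2k\cdot p$, $t=-2k\cdot p'$ and $u=-2p\cdot p'$. Set

$$v=1+t/s,\qquad w=-u/(s+t),\qquad \bar v=1-v,\qquad \bar w=1-w .$$

For massless partons $p_T^2=sv\bar vw$, and the unobserved system has squared mass $s_4=sv\bar w$. At $p_T\gg m$ the Born cross sections [2,3] become

$$s\frac{d\hat\sigma}{dv}=\pi\alpha_{em}\alpha_se_Q^2\left(\frac v{\bar v}+\frac{\bar v}v\right),\qquad s\frac{d\Delta\hat\sigma}{dv}=\pi\alpha_{em}\alpha_se_Q^2\,\frac{4m^2}{p_T^2}.\tag{3}$$

The massless Born $\Delta\hat\sigma$ vanishes in any number of dimensions. For photon and gluon polarization vectors $\vec\epsilon$ and $\vec\epsilon\,'$, the squared matrix element is proportional to

$$\frac{s^2}{tu}-4\left[\vec\epsilon\cdot\vec\epsilon\,'-2(\vec\epsilon\cdot\hat p_T)(\vec\epsilon\,'\cdot\hat p_T)\right]^2 .$$

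The bracket is the product of $\vec\epsilon\,'$ with a reflection of $\vec\epsilon$. Its square, summed over $\vec\epsilon\,'$, is therefore 1 for every $\vec\epsilon$. By crossing, the same conclusion holds for $\gamma q\to qg$.

We use collinear factorization [7]. Up to powers of $m/p_T$ and $\Lambda_{QCD}/p_T$, the cross section for an observed particle $h$ is

$$E\frac{d\Delta\sigma_h}{d^3p_h}=\sum_{i,j}\int dx\,f_i(x)\int\frac{d\xi}{\xi^2}\,D_{h/j}(\xi)\,\frac1{\pi sv}\frac{d\Delta\hat\sigma_{ij}}{dv\,dw},\tag{4}$$

with $s=xS$, $p'=p_h/\xi$ and massless coefficient functions $\Delta\hat\sigma_{ij}$. The vanishing of the Born term has three consequences.

*Finiteness.* The infrared poles of the loop amplitude and the soft limit of real emission multiply the Born $\Delta\hat\sigma$, so they vanish. The same is true of the azimuthally symmetric part of each collinear singularity. A splitting gluon or photon also gives a traceless term, whose integral around the collinear axis is zero in any dimension. What remains is integrable.

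The real and virtual terms are therefore separately finite and independent of the factorization scheme. The real term can be calculated in four dimensions, as a principal value with small circles removed around the collinear directions.

*The massless limit.* The ${\cal O}(\alpha_s)$ kernels that match the massive and massless calculations also multiply the Born $\Delta\hat\sigma$. Hence the massive ${\cal O}(\alpha_{em}\alpha_s^2)$ cross section tends to the massless one as $m\to0$, with no mass logarithm and no extra constant.

*No resolved contribution.* A linearly polarized photon has no polarized quark distribution, and its polarized gluon distribution is ${\cal O}(\alpha_{em})$ [8]. Tree-level $2\to2$ amplitudes require two helicities of each sign, so amplitudes that differ in one gluon helicity cannot interfere. The resolved part of $\Delta\sigma$ thus starts at ${\cal O}(\alpha_{em}\alpha_s^3)$.

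We take the $x$ axis along $\vec p_T$ and use the photon polarization vectors $\epsilon_\pm=(\hat x\pm i\hat y)/\sqrt2$. The coefficient of $\cos2\varphi$ in the squared amplitude is then ${\rm Re}\sum M_+M_-^*$, summed over parton helicities and colors.

### B. Virtual Corrections

Take all momenta outgoing, with 1 a negative-helicity antiquark, 2 the quark, 3 the gluon and 4 the photon. For equal boson helicities the tree amplitude vanishes and the one-loop amplitude is finite. Only this loop amplitude can interfere with a tree amplitude of opposite photon helicity.

We use the known primitive amplitudes [9], in the conventions of hep-ph/0505055, where $s_{jl}=\langle jl\rangle[lj]$. For positive boson helicities and the quark in one of the last two positions,

$$A^L(1,j,l,r)=\frac i2\,\frac{\langle12\rangle[jl]\langle l1\rangle}{\langle jl\rangle\langle lr\rangle\langle r1\rangle}.\tag{5}$$

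The photon couples only to the quark line, and closed quark loops drop out by Furry's theorem. Omitting a common coupling and color factor, we have

$$M^{(0)}(3^+4^-)=-i\frac{\langle14\rangle^2}{\langle13\rangle\langle23\rangle},$$

$$\begin{aligned}M^{(1)}(3^+4^+)&=-\frac{\alpha_s}{4\pi}\left\{N_cA^L(1,4,2,3)+\frac{A^L(1,4,3,2)+A^L(1,3,4,2)}{N_c}\right\}\\&=i\frac{\alpha_s}{4\pi}\frac{[34]}{\langle34\rangle}\left[(C_A-C_F)\frac{\langle13\rangle}{\langle23\rangle}-C_F\frac{\langle14\rangle}{\langle24\rangle}\right].\end{aligned}\tag{6}$$

The last step uses momentum conservation and the Schouten identity.

The relative phase of the two photon states is fixed by our choice of $\epsilon_\pm$. With reference momentum $p_3$,

$$\frac{\epsilon_+\cdot p_1}{\epsilon_-\cdot p_1}=-\frac{[34]\langle13\rangle^2}{\langle34\rangle\langle14\rangle^2}\,\frac{s_{14}}{s_{13}},$$

and this ratio equals 1 because $p_1$ lies in the scattering plane. Therefore

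$$\frac{M^{(1)}(3^+4^+)}{M^{(0)}(3^+4^-)}=\frac{\alpha_s}{4\pi}\left[C_F+(C_A-C_F)\frac{s_{13}}{s_{14}}\right],\qquad |M^{(0)}|^2=\left|\frac{s_{14}}{s_{13}}\right| .$$

The other quark helicity exchanges $s_{13}$ and $s_{14}$. The other gluon helicity contributes equally, by parity. Dividing the sum by the unpolarized Born term gives

$$\frac{d\Delta\hat\sigma^{\rm virt}}{d\hat\sigma^{\rm Born}}=\frac{\alpha_s}{2\pi}\left[C_F+2(C_A-C_F)\frac{s_{13}s_{14}}{s_{13}^2+s_{14}^2}\right].\tag{7}$$

This holds for both $\gamma g\to q\bar q$ and $\gamma q\to qg$.

### C. Real Emission

Now label the four partons $1,\dots,4$, again as outgoing, with charges $Q_l$. Assign to each a complex coordinate

$$z_l=\frac{p_l^x+ip_l^y}{x_l},\qquad x_l=\frac{k\cdot p_l}{k\cdot p}.$$

Then $\langle jl\rangle=c_jc_lz_{jl}$, where $z_{jl}=z_j-z_l$ and the $c_l$ are normalization factors. Define

$$U=z_{13}z_{24},\qquad Y=z_{14}z_{23},\qquad Z=z_{12}z_{34}=U-Y .$$

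Both $M_+$ and $M_-$ are nonzero only if two partons have each helicity. One amplitude is then maximally helicity violating, and the other is of the conjugate type. In such amplitudes the photon factors out exactly [10]:

$$M_+=eS_+{\cal A},\qquad M_-=eS_-\bar{\cal A},\qquad S_+=S_-^*=-\frac{\sqrt2}{s}\sum_lQ_lz_l .$$

Here ${\cal A}$ and $\bar{\cal A}$ are the four-parton amplitude written with only angle brackets and only square brackets, respectively.

Complex conjugation turns $\bar{\cal A}$ into a function of angle brackets. It also gives a sign $(-1)^F$, where $F$ counts incoming fermions. So $\sum{\cal A}\bar{\cal A}^*$ is a rational function of angle brackets that is unchanged by rescaling any spinor. Such a function depends only on the cross ratio $U/Y$.

When the four momenta sum to zero, $U:Y:Z=s_{13}:-s_{14}:-s_{12}$, and the function is the squared $2\to2$ matrix element $g^4W$. Since $U/Y$ then takes a continuum of values, this fixes the function identically:

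$$\sum M_+M_-^*=(-1)^F\,\frac{2e^2g^4}{s^2}\Big(\sum_lQ_lz_l\Big)^2\,W .\tag{8}$$

Let

$$K=\frac UY+\frac YU,\qquad H=\frac{U^2+Y^2}{Z^2}=1+\frac{2UY}{Z^2}.$$

The standard matrix elements [11], with quark lines (12) and (34), read

$$\begin{aligned}W_{\bar qqgg}&=-4(N_c^2-1)(C_FK+C_AH),\\ W_{\bar q'q'\bar qq}&=2(N_c^2-1)H,\\ W_{\bar qq\bar qq}&=2(N_c^2-1)\left[H+H|_{2\leftrightarrow4}-\frac2{N_c}\frac{U^2}{YZ}\right].\end{aligned}\tag{9}$$

**Phase space.** Let $y$ be the ratio of the fractions $x_l$ of the two unobserved partons. Their relative transverse momentum is $\sqrt{s_4y}\,e^{i\theta}/(1+y)$. Shift all $z_l$ by $p_T/v$ and measure them in units of $\sqrt{s_4}/v$. The unobserved partons are then at

$$\zeta=e^{i\theta}/\sqrt y,\qquad \eta=-y\zeta .$$

The incoming and observed partons are at the real points

$$a=\sqrt{\bar vw/\bar w},\qquad b=a/\bar v,\qquad\text{with}\quad d\equiv b-a=vb .$$

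The two-body phase space is $\langle\cdots\rangle/8\pi$, where

$$\langle\cdots\rangle=\int_0^\infty\frac{dy}{(1+y)^2}\int_0^{2\pi}\frac{d\theta}{2\pi}\cdots$$

We include the flux $1/2s$, the one-particle phase space $sv\,dv\,dw/16\pi^2$, and the average $1/2N_i$ over the helicities and $N_i$ colors of the incoming parton. This gives

$$s\frac{d\Delta\hat\sigma^{\rm real}}{dv\,dw}=\alpha_{em}\alpha_s^2\,\frac{(-1)^F\,\bar w}{4N_i}\Big\langle\Big(\sum_lQ_lz_l\Big)^2W\Big\rangle ,\tag{10}$$

times $1/2$ if the unobserved partons are identical.

**Integration rules.** At fixed $y$, the $\theta$ integral is a contour integral over $|\zeta|=1/\sqrt y$. (Residue methods for two-body phase space are familiar from unitarity cuts [12].) For a polynomial $P=\sum P_{jl}\zeta^j\eta^l$, only the pole at $\zeta=0$ contributes:

$$\langle P\rangle=P_{00},\qquad\Big\langle\frac P{\zeta-\eta}\Big\rangle=\frac{P_{10}-P_{01}}2,\qquad\Big\langle\frac P{(\zeta-\eta)^2}\Big\rangle=\frac{P_{20}+P_{02}}3-\frac{P_{11}}6 .\tag{11}$$

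A pole at $\zeta=c$ lies inside the contour for $y<1/|c|^2$, and a pole at $\eta=c$ does so for $y>|c|^2$. Substituting $y\to1/y$ in the second case, we find, for a function $G$ with only such simple poles,

$$\langle(\zeta-\eta)G\rangle=\sum_c\int_0^{1/|c|^2}\frac{dy}{1+y}\Big[{\rm Res}_{\zeta=c}G\big|_{\eta=-yc}-{\rm Res}_{\eta=c}G\big|_{\zeta=-yc}\Big].\tag{12}$$

For a double pole, the circular principal value of $1/(c-\eta)^2$ equals $-\partial_c[1/(c-\eta)]$ as a distribution, with $c^*$ held fixed.

Only three logarithms occur:

$$\begin{aligned}L_0&=\ln\Big(1+\frac1{ab}\Big)=-\ln w,\\ L_a&=\ln\Big(1+\frac1{a^2}\Big)=\ln\frac{1-vw}{\bar vw},\\ L_b&=\ln\Big(1+\frac1{b^2}\Big)=\ln\frac{1-v\bar w}{w}.\end{aligned}$$

**Heavy quark channels.** For $\gamma g\to Q\bar Qg$ and $\gamma q\to Q\bar Qq$, we have $(z_1,z_2,z_3,z_4)=(\zeta,b,a,\eta)$. Then

$$U=(\zeta-a)(b-\eta),\qquad Y=d(\zeta-\eta),\qquad Z=(\zeta-b)(a-\eta).$$

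Equations (11) and (12) give

$$\Big\langle z_{12}^2\frac UY\Big\rangle=\frac{b^2(a+b)}{2d},\qquad\langle z_{12}^2\rangle=b^2,\qquad\langle z_{34}^2\rangle=a^2,\qquad\langle Z\rangle=-ab,\tag{13}$$

$$\Big\langle z_{12}^2\frac YU\Big\rangle=\int_0^{1/a^2}\!\!\frac{d^3\,dy}{(1+y)(b+ay)}-\int_0^{1/b^2}\!\!\frac{db^2(1+y)\,dy}{a+by}=d^2(L_a-2L_0)-\frac db,\tag{14}$$

$$\Big\langle\frac{UY}Z\Big\rangle=\int_0^{1/b^2}\!\!\frac{d^2b\,dy}{a+by}+\int_0^{1/a^2}\!\!\frac{d^2a\,dy}{b+ay}=2d^2L_0 .\tag{15}$$

For the double pole we start from

$$\Big\langle\frac{(\zeta-\eta)U}{c-\eta}\Big\rangle=-(b-c)\Big[\frac1{c^*}+(a-c)\ln\Big(1+\frac1{|c|^2}\Big)\Big].$$

Applying $-\partial_c$ at $c=a$ gives the first formula below. The symmetry $a\leftrightarrow b$, $\zeta\leftrightarrow\eta$ gives the second:

$$\Big\langle\frac{UY}{z_{34}^2}\Big\rangle=-\frac da-d^2L_a,\qquad\Big\langle\frac{UY}{z_{12}^2}\Big\rangle=\frac db-d^2L_b .\tag{16}$$

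**Other channels.** These are needed for light hadrons, and for heavy quarks once the logarithms of $p_T/m$ are resummed. The placement $(\zeta,a,b,\eta)$ follows from the formulas above by $a\leftrightarrow b$.

For $(\zeta,\eta,a,b)$ and $(a,b,\zeta,\eta)$, the product $UY=(\zeta-a)(\zeta-b)(\eta-a)(\eta-b)$ is a polynomial, so Eq. (11) handles $H$. The two terms of $K$ have equal averages. For these two placements, respectively,

$$\Big\langle z_{12}^2\frac UY\Big\rangle=\int_0^{1/b^2}\!\!\frac{db^2(1+y)\,dy}{a+by}-\int_0^{1/a^2}\!\!\frac{da^2(1+y)\,dy}{b+ay}=2d^2L_0-\frac{d^2}{ab},\tag{17}$$

$$\Big\langle\frac UY\Big\rangle=1+\int_0^{1/b^2}\!\!\frac{d\;dy}{(1+y)(a+by)}-\int_0^{1/a^2}\!\!\frac{d\;dy}{(1+y)(b+ay)}=1+2L_0-L_a-L_b .\tag{18}$$

The identical-quark interference involves $J=z_{12}+z_{34}$ and $U^2/YZ=U/Y+U/Z$. Define

$$T=d\int_0^{1/a^2}\frac{b+ay}{1+y}\,dy-d\int_0^{1/b^2}\frac{a+by}{1+y}\,dy=d^2(L_a+L_b)+\frac{d^2}{ab}.\tag{19}$$

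For $(\zeta,b,a,\eta)$, Eq. (11) gives $\langle J^2U/Y\rangle=2ab+d^2/2$. Writing $U/Z=1+Y/Z$ and using Eq. (12) gives $\langle J^2U/Z\rangle=d^2-T$. For $(b,\zeta,a,\eta)$, each of the two averages equals $T$.

The table collects the functions $h=\bar v\bar w\langle\text{integrand}\rangle$. To convert to $v$ and $w$, use

$$\bar v\bar w\,\{b^2,\ ab,\ a^2,\ d^2\}=w\,\{1,\ \bar v,\ \bar v^2,\ v^2\}.$$

| | $(z_1,z_2,z_3,z_4)$ | Integrand | Result |
|---|---|---|---|
| $h_1$ | $(\zeta,b,a,\eta)$ | $z_{12}^2K$ | $\frac{(2-v)w}{2v}-v\bar v\bar w+v^2w(L_a-2L_0)$ |
| $h_2$ | same | $z_{12}^2H$ | $w-2v\bar w-2v^2wL_a$ |
| $h_3$ | same | $2z_{12}z_{34}H$ | $-2\bar vw+8v^2wL_0$ |
| $h_4$ | same | $z_{34}^2H$ | $\bar v^2w+2v\bar v\bar w-2v^2wL_b$ |
| $h_5$ | same | $J^2U^2/YZ$ | $2\bar vw+\frac32v^2w-v^2\bar w-v^2w(L_a+L_b)$ |
| $h_6$ | $(\zeta,a,b,\eta)$ | $z_{12}^2K$ | $-\frac{(2-v)\bar v^2w}{2v}+v\bar w+v^2w(L_b-2L_0)$ |
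| $h_7$ | $(\zeta,\eta,a,b)$ | $z_{12}^2K$ | $2v^2(2wL_0-\bar w)$ |
| $h_8$ | same | $z_{12}^2H$ | $2\bar v^2w/v^2$ |
| $h_9$ | same | $z_{34}^2H$ | $\frac23v^2w$ |
| $h_{10}$ | $(a,b,\zeta,\eta)$ | $z_{12}^2K$ | $2v^2w(1+2L_0-L_a-L_b)$ |
| $h_{11}$ | $(b,\zeta,a,\eta)$ | $J^2U^2/YZ$ | $2v^2[\bar w+w(L_a+L_b)]$ |

In addition, $z_{12}^2H$ gives $h_4$ for $(\zeta,a,b,\eta)$ and $h_9$ for $(a,b,\zeta,\eta)$. The average of $z_{12}z_{34}H$ vanishes for $(\zeta,\eta,a,b)$.

### D. NLO Results

Combining Eqs. (7), (9) and (10) gives our main result:

$$\boxed{\;s\frac{d\Delta\hat\sigma_{ij}}{dv\,dw}=\alpha_{em}\alpha_s^2\left[V_{ij}\,\delta(1-w)-\frac{R_{ij}}{1-v}\right]\;}\tag{20}$$

For heavy quark production at fixed order,

$$\begin{aligned}V_{gQ}&=e_Q^2\left[\frac{C_F}2\Big(\frac v{\bar v}+\frac{\bar v}v\Big)+C_A-C_F\right],\\ R_{gQ}&=e_Q^2\,(C_Fh_1+C_Ah_2),\\ R_{qQ}&=C_F\,(e_Q^2h_2+e_Qe_qh_3+e_q^2h_4).\end{aligned}\tag{21}$$

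Charges are signed, so these formulas also cover antiquarks. They hold equally with $Q$ replaced by a light quark, of a flavor different from $q$ in the last line.

The remaining channels, with $n_f$ active flavors $q'$, are

$$\begin{aligned}V_{qq}&=C_Fe_q^2\left[C_F(\bar v+1/\bar v)-2(C_A-C_F)\right],\qquad V_{qg}=V_{qq}\big|_{\bar v\to v},\\ R_{gg}&=(C_Fh_7+C_Ah_8)\sum_{q'}e_{q'}^2,\\ R_{qg}&=-2C_Fe_q^2\,(C_Fh_6+C_Ah_4),\\ R_{q\bar q}&=C_Fe_q^2\,(h_2-h_3+h_4-h_{11}/N_c),\\ R_{qq}&=C_Fe_q^2\left[h_2+h_3+h_4-\frac{2h_5}{N_c}-C_Fh_{10}+(n_f-C_A)h_9\right]+C_Fh_8\sum_{q'}e_{q'}^2 .\end{aligned}\tag{22}$$

All other $V_{ij}$ vanish. With $f_i$ and $D_{h/j}$ evolved to a scale of order $p_T$, Eq. (4) sums the leading logarithms $[\alpha_s\ln(p_T^2/m^2)]^k$ that multiply this result.

One term can be compared with a known result. The $h_8$ term in $R_{qq}$ is the QCD analog of deep inelastic scattering on a polarized photon, with Bjorken variable $w$ and inelasticity $v$. For a pair of unit charge, the replacement $C_F\alpha_s^2/2\to\alpha_{em}^2$ turns it into

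$$\frac{2\pi\alpha_{em}^2}{sv^2w^2}\;2\bar v\left(-\frac{\alpha_{em}}{\pi}w^3\right).$$

The last factor is the box value of the photon structure function $F_3^\gamma$ [13], normalized like $F_2$. This checks the sign and normalization of Eqs. (8) and (10).

The functions $R_{ij}$ are regular at $w=1$, so the $\delta(1-w)$ term dominates at the edge of phase space. In photon-gluon fusion the asymmetry there is

$$A=\frac{\alpha_s}{2\pi}\left[C_F+2(C_A-C_F)\frac{v\bar v}{v^2+\bar v^2}\right],\tag{23}$$

which equals $C_A\alpha_s/2\pi$ at $v=1/2$. It comes from the hard function and carries no threshold logarithm, so the resummation of [3] cannot generate it.

## III. Nonperturbative Contributions

At leading power, hadronization and semileptonic decay enter only through the function $D_{\ell/Q}(\xi)$ in Eq. (4). The same function appears in the unpolarized cross section. Intrinsic transverse motion belongs to the power corrections.

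In this section we work at fixed order, counting $\alpha_s\ln(p_T^2/m^2)$ as a higher-order effect, so only Eq. (21) is needed. Define the weighted asymmetries

$$A_n=\frac{\int p_T^{2n}\,d\Delta\sigma}{\int p_T^{2n}\,d\sigma},\qquad n\ge2,\tag{24}$$

integrated over rapidity. For $S\gg m^2$ they are dominated by $p_T\gg m$.

Fragmentation and decay multiply the numerator and the denominator by the same moment $\int d\xi\,\xi^{2n}D_{\ell/Q}$. Hence $A_n$ is the same for the quark, the heavy meson and the lepton. The parton densities enter only through $g_n=\int dx\,x^{n-1}f_g$ and the analogous moments $q_n$.

The partonic integrals have the form

$${\cal M}[h]=\frac1{E_n}\int_0^1dv\int_0^1dw\,v^n\bar v^{\,n-1}w^n\,h,\qquad E_n=\frac{\Gamma(n)^2}{4(2n+1)\Gamma(2n)} .$$

The rational terms are Beta integrals:

$${\cal M}[v^kw]=\frac{\mu_k}{n+2},\qquad{\cal M}[v^k\bar w]=\frac{\mu_k}{(n+1)(n+2)},$$

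where $\mu_k=4(2n+1),\ 2(2n+1),\ 2(n+1),\ n+2$ for $k=-1,0,1,2$.

The logarithms reduce to Beta integrals after an integration by parts in $w$ and a change of variable from $w$ to $vw$:

$$\begin{aligned}{\cal M}[v^2wL_0]&=\frac1{n+2},\\ {\cal M}[v^2wL_a]&=\frac1{n+2}+\frac1n,\\ {\cal M}[v^2wL_b]&=\frac1{n+2}-\frac1{2(n+1)}.\end{aligned}$$

With ${\cal M}_l={\cal M}[h_l]$, we obtain

$$\begin{aligned}{\cal M}_1&=\frac{6n^3+8n^2+5n+2}{n(n+1)(n+2)},&{\cal M}_2&=\frac{2(2n+1)(n-2)}{n(n+2)},\\ {\cal M}_3&=-\frac{4(n-2)}{n+2},&{\cal M}_4&=\frac n{n+1}.\end{aligned}\tag{25}$$

In units of $e_Q^2E_n$, the weighted integral of $V_{gQ}$ is $2(C_F+nC_A)$. That of the unpolarized Born term (3) is $4(n+1)\pi\alpha_{em}\alpha_s$. For $N_c=3$ it follows that

$$A_n=\frac{\alpha_s}\pi\left[\kappa_n-\frac1{3(n+1)}\sum_q\frac{q_n}{g_n}\Big({\cal M}_2+\frac{e_q}{e_Q}{\cal M}_3+\frac{e_q^2}{e_Q^2}{\cal M}_4\Big)\right],\tag{26}$$

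where the sum runs over light quarks and antiquarks, and

$$\kappa_n=\frac{2(C_F+nC_A)-C_F{\cal M}_1-C_A{\cal M}_2}{4(n+1)}=\frac{9n^4+n^3+23n^2+43n+14}{6n(n+1)^2(n+2)} .\tag{27}$$

The coefficient $\kappa_n$ is about 0.80, 0.77 and 0.81 for $n=2,3,4$. It tends to $3/2$ at large $n$, in agreement with Eq. (23).

At $n=2$ both ${\cal M}_2$ and ${\cal M}_3$ vanish, and only the momentum fractions of the target's partons remain:

$$A_2=\frac{\alpha_s}\pi\left[\frac{43}{54}-\frac2{27}\sum_q\frac{e_q^2}{e_Q^2}\frac{\langle x\rangle_q}{\langle x\rangle_g}\right].\tag{28}$$

Finally, we compare the new term with the Born term at fixed $p_T$. As an illustration, keep only photon-gluon fusion and take $f_g\propto x^{-n}$ over the relevant range of $x$, with $p_T^2\ll S$. The $x$ integral then produces the same weight $(v\bar vw)^n$ as above.

The unpolarized spectrum and the NLO term scale as $dp_T^2/p_T^{2n+2}$. The Born $\Delta\sigma$ falls faster by two powers of $p_T$. Using Eq. (3), the lepton asymmetry is

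$$A_\ell(p_T)\simeq\frac{2n}{n+1}\,\frac{\langle\xi^{2n+2}\rangle}{\langle\xi^{2n}\rangle}\,\frac{m^2}{p_T^2}+\kappa_n\frac{\alpha_s}\pi ,\tag{29}$$

where the averages are taken with $D_{\ell/Q}$. For the quark itself, the ratio of averages is 1. Fragmentation and decay thus reduce the Born term and leave the radiative term intact.

For the tree-level charm decay spectrum of [4], with a massless final quark and no hadronization, $\langle\xi^k\rangle=12/[(k+1)(k+3)(k+4)]$. At $n=2$ the ratio in Eq. (29) is then $4/9$. For $\alpha_s=0.2$ the radiative term is about 0.05. It equals the Born term at $p_T\approx5m$ for the quark and at $p_T\approx3.4m$ for the lepton, and dominates beyond these values. These crossover points are estimates within the power-law model.

## IV. Conclusion

We have calculated the spin-dependent cross section for photoproduction by linearly polarized photons completely at ${\cal O}(\alpha_{em}\alpha_s^2)$ and at leading power in $m/p_T$. The LO and soft-gluon predictions vanish in this limit, whereas the full asymmetry is of order $\alpha_s$. It has no resolved-photon contribution in the numerator at this order, and its weighted moments are unchanged by fragmentation and decay. A measurement of the lepton SSA at large $p_T$ would therefore test the helicity-violating one-loop amplitude and the $2\to3$ interference terms directly, since there is no Born background at leading power. The exact mass dependence at NLO, which is needed for $p_T\sim m$, remains open.
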